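\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\done}{\hfill$\Box$}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Var}{Var}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title{\bf A short proof of the sparse classification boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ingster, Pouet and Tsybakov determined how large a sparse shift in $\R^d$ must
be for a new observation to be classified from $m$ training vectors, when
$(\log m)/\log d\to\gamma\in[0,1)$. We give a short proof of their theorem that
treats fixed and growing $m$ together. The lower bound follows from a pointwise
inequality and one moment of the likelihood ratio. The upper bound is attained
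by a single sign classifier, whose statistic is a normalized simple random walk
when the new observation is noise. It needs no knowledge of the sparsity, the
amplitude or the variance. The same argument covers non-Gaussian noise under
the Cram\'er condition.
\end{abstract}

\section{Introduction}

\subsection{Model and problem}

We observe training vectors $Y_1,\dots,Y_m$ and a new vector $Z$ in $\R^d$.
Under hypothesis $H_s$, $s=0,1$, their components are
$$
Y_j^k=u_k+\eta_j^k,\qquad Z^k=su_k+\xi^k,\qquad k=1,\dots,d.
$$
The errors are i.i.d.\ with a fixed density $f$ of mean zero and variance
$\sigma^2>0$. Fix $\beta\in(0,1)$ and $0<c<C$. The unknown shift $u$ belongs to
$$
U_{\beta,a}=\big\{u\in\{0,a\}^d:\ cd^{1-\beta}\le K\le Cd^{1-\beta}\big\},
\qquad K=\#\{k:u_k\ne0\}.
$$
Both $a>0$ and $m\ge1$ may depend on $d$, and all limits are as $d\to\infty$.

A classifier is a function $\psi$ of the data with values in $[0,1]$, giving the
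probability of choosing $H_1$. Put
$$
\CR(\psi)=\sup_{u\in U_{\beta,a}}
\big\{E^{(u)}_{H_0}\psi+E^{(u)}_{H_1}(1-\psi)\big\}.
$$
We call $\psi$ {\it successful} if $\CR(\psi)\to0$, and we call classification
{\it impossible} if $\inf_\psi\CR(\psi)\to1$.

These properties imply the ones defined in \cite{IPT} through the maximum risk
and the Bayes risk with prior weights $\pi,1-\pi$. Indeed, each of those risks
lies between $\CR_{max}$ times the sum of the two errors and that sum itself,
where $\CR_{max}=1/2$, respectively $\min(\pi,1-\pi)$, is the risk of the best
constant rule. The model of \cite{IPT} also contains an independent sample of
pure noise. Our classifiers do not use it. It does not affect the lower bounds
either, since averaging a rule over that sample gives a classifier as above.

\subsection{Main results}

The main theorem of Ingster, Pouet and Tsybakov \cite{IPT} assumes that
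$(\log m)/\log d\to\gamma\in[0,1)$ and covers four scenarios:
\begin{itemize}
\item[(A)] Gaussian noise, $m$ fixed;
\item[(B)] Gaussian noise, $m\to\infty$, $\gamma=0$;
\item[(C)] Gaussian noise, $\gamma>0$;
\item[(D)] noise satisfying the Cram\'er condition, $m/\log d\to\infty$.
\end{itemize}
To state it in one form, set
\begin{equation}\label{par}
n=d^{1-\gamma},\qquad b=\frac{\beta}{1-\gamma},\qquad
x=\frac a\sigma\sqrt{\frac{m+1}{\log n}}\,.
\end{equation}
The shift is {\it highly sparse} if $1/2<b<1$. The boundary is then
$x=\phi(b)$, where
$$
\phi(b)=\begin{cases}\sqrt{2b-1},&1/2<b\le3/4,\\
\sqrt2\,(1-\sqrt{1-b}\,),&3/4<b<1.\end{cases}
$$
More precisely, {\it classification is impossible in} (A)--(C) {\it if
$\limsup x<\phi(b)$, and in} (A)--(D) {\it there is a classifier, not depending
on $a,\beta,\gamma,\sigma$, that is successful whenever $\liminf x>\phi(b)$.}
Theorems \ref{low}, \ref{up} and \ref{cramer} below prove all of this. In the
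notation of \cite[Section 1.2]{IPT}, our $b$ is $\beta^*$, and our $x$ equals
$x_1$ when $\gamma=0$ and $x^*(1+o(1))$ when $m\to\infty$.

The lower bound in \cite{IPT} takes three arguments: a second moment bound, a
truncated second moment bound for $\beta>3/4$, and a computation over three
zones for (C). We replace them by one inequality involving a moment of order
$\theta\in(1,2]$. There is no truncation and no tail estimate.

The upper bound in \cite{IPT} uses four classifiers, a preliminary rule for
large $a$, and an estimator of $\sigma$ when it is unknown. The hardest case is
that of fixed $m$. There $Z$ must take part in the selection of coordinates, and
the resulting statistics have an unknown drift under $H_0$. This is handled in
\cite{IPT} by finding the orders of two statistics in every zone and taking
their ratio. We let only $|Z^k|$ take part in the selection and keep the sign of
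$Z^k$ for the decision. The drift then vanishes, and under $H_1$ it suffices to
apply the Chebyshev and Markov inequalities at one threshold. Our rule replaces
the classifiers of \cite{IPT}, which we do not analyse.

The function $\phi$ is the detection boundary of Ingster \cite{I}, see also
Donoho and Jin \cite{DJ04}, and our threshold $\tau$ is the one familiar from
that problem. Classification was studied independently of \cite{IPT} by Donoho
and Jin \cite{DJ09} and Jin \cite{J}. Fan, Jin and Yao \cite{FJY} treat
correlated noise for $\gamma>0$. Moryoussef and Kipnis \cite{MK} treat many
classes and growing samples, with a truncated second moment for the lower bound.
The upper bounds in these last two papers require uniform control over a
data-driven higher criticism threshold, which is not needed here.

Several of our ingredients are borrowed. The product prior is that of
\cite{IPT}. The Hellinger distance is a standard tool for such problems
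\cite{J,CW}; Cai and Wu \cite{CW} compute its exponent for general sparse
detection. Likelihood ratio moments of order less than two appear, for example,
in D\"umbgen and Spokoiny \cite{DS}. Without a training sample, our sign
classifier is the CUSUM sign test of Arias-Castro and Wang \cite{AW}, who showed
that it attains the detection boundary. Summing signs in an order determined by
magnitudes and side information is the masking principle of Duan {\it et al.}
\cite{DRBW}, and our ordering has the form of the signed maximum statistic of
Barber and Cand\`es \cite{BC}. What we add is inequality (\ref{point}) and the
observation that, by (\ref{assoc}), one such ordering is optimal for all the
sample sizes above.

Section 2 collects elementary facts. Sections 3--5 state the results for
moderately sparse vectors, highly sparse vectors and non-Gaussian noise.
Sections 6 and 7 contain the proofs.

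\section{Preliminary remarks}

1$^\circ$. The formula for $\phi=\phi(b)$ is used only through two identities.
Let
\begin{equation}\label{tau}
\tau=\min(2\phi,\sqrt2),\qquad \theta=\tau/\phi\in(1,2].
\end{equation}
For this and any other value of $\theta$ we write $\kappa=\theta(\theta-1)/2$.
Then
\begin{equation}\label{id}
\theta b=1+\kappa\phi^2,\qquad 2b+(\tau-\phi)^2=1+\tau^2/2.
\end{equation}
If $b\le3/4$, then $\theta=2$ and both identities say that $2b=1+\phi^2$. If
$b>3/4$, put $r=\sqrt{1-b}$. Then $\tau=\sqrt2$, $\tau-\phi=\sqrt2\,r$ and
$\theta=1/(1-r)$. Both sides of the first identity equal $1+r$, and both sides
of the second equal $2$.

\smallskip

2$^\circ$. Let $h^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$. The total variation
distance is at most $h$ by the Cauchy--Schwarz inequality, and $1-h^2/2$ is
multiplicative over products. Hence every test between $P^{\otimes d}$ and
$Q^{\otimes d}$ has sum of errors at least $1-\sqrt d\,h(P,Q)$.

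\smallskip

3$^\circ$. If $F,G$ are bounded non-decreasing functions and $\zeta$ is a random
variable, then $E[F(\zeta)G(\zeta)]\ge EF(\zeta)\,EG(\zeta)$. This is Chebyshev's
association inequality. It follows by taking the expectation of
$(F(\zeta)-F(\zeta'))(G(\zeta)-G(\zeta'))\ge0$, where $\zeta'$ is an independent
copy of $\zeta$.

\section{Classification boundary for moderately sparse vectors}

The following criterion gives all our lower bounds. Suppose that $f(\cdot-a)$ is
absolutely continuous with respect to $f$, and put
$$
\ell_a(z)=f(z-a)/f(z),\qquad D_\theta=\int\ell_a^\theta(z)f(z)\,dz.
$$

\begin{theorem}\label{crit}
Classification is impossible if, for some fixed $\theta\in(1,2]$,
$$
d^{1-\theta\beta}D_\theta^m(D_\theta-1)\to0.
$$
\end{theorem}
The proof is in Section \ref{pcrit}. The case $\theta=2$ is Theorem 3.2 of
\cite{IPT}.

For Gaussian noise $D_\theta=\exp(\kappa a^2/\sigma^2)$. Since $e^z-1\le ze^z$,
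classification is then impossible as soon as
\begin{equation}\label{gauss}
d^{1-\theta\beta}a^2\exp\big(\kappa(m+1)a^2/\sigma^2\big)\to0.
\end{equation}

This contains the easy, moderately sparse, case of \cite{IPT}. Let
$\beta\le1/2$, $m=O(d^{1-2\beta})$ and $R_d=d^{1/2-\beta}a$. If $R_d\to0$, then
(\ref{gauss}) holds with $\theta=2$. If $R_d\to\infty$, we argue as in
\cite{IPT}. Write
$$
S_k=\sum_{j=1}^mY_j^k.
$$
For any $f$ and $m$, the statistic $\sum_k(Z^k-S_k/(2m))$ has mean $(s-1/2)aK$
under $H_s$ and variance at most $2\sigma^2d$. By Chebyshev's inequality, its
sign classifies successfully.

\section{Classification boundary for highly sparse vectors}

From now on $\gamma\in[0,1)$ is fixed and $n,b,x$ are given by (\ref{par}).

\subsection{Lower bound}

\begin{theorem}\label{low}
Let the noise be Gaussian, $b\in(1/2,1)$ and
$\liminf(\log m)/\log d\ge\gamma$. If $\limsup x<\phi(b)$, then classification
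is impossible.
\end{theorem}
The proof is in Section \ref{plow}. For $\gamma=0$ there is no restriction on
$m$, so the theorem contains both Theorem 4.1 and Theorem 4.2 of \cite{IPT}.

\subsection{Upper bound}

Suppose that each coordinate has a {\it score} $V_k$ and a {\it vote} $W_k$.
Arrange the coordinates by decreasing score, breaking ties by index, and let
$M_j$ be the sum of the first $j$ votes. Define
\begin{equation}\label{rule}
\Delta=\max_{1\le j\le d}\frac{M_j}{\sqrt j},\qquad
\psi=\ind_{\{\Delta>\log d\}}.
\end{equation}
We denote by $\psi^{sign}$ this rule with
$$
V_k=S_k+|Z^k|,\qquad W_k=\sign Z^k.
$$

\begin{theorem}\label{up}
Let the noise be Gaussian. Then
$\sup_{u\in\R^d}E^{(u)}_{H_0}\psi^{sign}\to0$. If, in addition, $b\in(1/2,1)$,
$\limsup(\log m)/\log d\le\gamma$ and $\liminf x>\phi(b)$, then $\psi^{sign}$ is
successful.
\end{theorem}
The proof is in Section \ref{pup}.

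\section{Extensions}

\subsection{Unknown variance and adaptation}

No modification is needed. The rule $\psi^{sign}$ involves none of
$a,\beta,\gamma,\sigma$, and it does not change when the data are multiplied by
a positive constant. Theorem \ref{up} also puts no upper bound on $a$, so strong
signals need no separate rule.

\subsection{Non-Gaussian noise}

For asymmetric noise the signs need not be centred. We therefore use the rule
(\ref{rule}) with
$$
V_k=S_k,\qquad W_k=Z^k,
$$
and call it $\psi^{sum}$. It is a grid-free variant of the classifier
$\psi_\infty$ of \cite{IPT}, and it too involves none of
$a,\beta,\gamma,\sigma$.

\begin{theorem}\label{cramer}
Assume the Cram\'er condition, that $\int e^{vz}f(z)\,dz<\infty$ for all $v$ near
zero, and let $m/\log d\to\infty$. Then both assertions of Theorem \ref{up} hold
for this noise, with $\psi^{sum}$ in place of $\psi^{sign}$.
\end{theorem}
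The proof is in Section \ref{pcramer}. As in \cite{IPT}, it uses Cram\'er's
classical theorem on moderate deviations \cite[Theorem 5.23]{Pe}, in the
following form. Under the Cram\'er condition,
\begin{equation}\label{md}
\log P\big(\eta_1^1+\dots+\eta_m^1>\sigma z\sqrt m\,\big)\sim-z^2/2
\quad\text{as } z\to\infty,\ z=o(\sqrt m).
\end{equation}

\section{Proof of the lower bounds}

\subsection{Proof of Theorem \ref{crit}}\label{pcrit}

Let the $u_k$ be independent, equal to $a$ with probability
$p=\frac12(c+C)d^{-\beta}$ and to $0$ otherwise. We may assume that $p\le1/2$.
Since $dp\to\infty$, we have $K/(dp)\to1$ in probability, so $u\in U_{\beta,a}$
with probability tending to one. Under this prior and $H_s$, the $d$ vectors
$(Y_1^k,\dots,Y_m^k,Z^k)$ are i.i.d.\ with some law $Q_s$. By 2$^\circ$,
\begin{equation}\label{red}
\inf_\psi\CR(\psi)\ge1-\sqrt d\,h(Q_0,Q_1)-o(1).
\end{equation}

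Write $L=\prod_j\ell_a(Y_j^1)$ and $\ell=\ell_a(Z^1)$. With respect to the law of
pure noise, $Q_0$ and $Q_1$ have densities
$$
g_0=1-p+pL,\qquad g_1=1-p+pL\ell.
$$
With $v=pL\max(1,\ell)$ we have $g_0+g_1\ge\max(1,v)\ge v^{2-\theta}$. Therefore
\begin{equation}\label{point}
\begin{split}
(\sqrt{g_1}-\sqrt{g_0})^2\le\frac{(pL)^2(\ell-1)^2}{g_0+g_1}
&\le(pL)^\theta(\ell-1)^2\max(1,\ell)^{\theta-2}\\
&\le\kappa^{-1}(pL)^\theta\big(\ell^\theta-1-\theta(\ell-1)\big).
\end{split}
\end{equation}
The last step is Taylor's formula: between $1$ and $\ell$, the second derivative
of $z^\theta$ is at least $2\kappa\max(1,\ell)^{\theta-2}$.

Under pure noise $L$ and $\ell$ are independent, $E\ell=1$,
$E\ell^\theta=D_\theta$ and $EL^\theta=D_\theta^m$. Taking expectations in
(\ref{point}) gives
$$
h^2(Q_0,Q_1)\le\kappa^{-1}p^\theta D_\theta^m(D_\theta-1)=o(1/d).
$$
The theorem follows from (\ref{red}), since constant rules have $\CR=1$. \done

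\subsection{Proof of Theorem \ref{low}}\label{plow}

Take $\theta$ from (\ref{tau}). Since $x$ is bounded and
$m\ge d^{\gamma+o(1)}$, we have $da^2\le n^{1+o(1)}$. Also
$d^{-\beta}=n^{-b}$. By the first identity in (\ref{id}), the left-hand side of
(\ref{gauss}) is thus at most
$$
n^{1-\theta b+\kappa x^2+o(1)}=n^{\kappa(x^2-\phi^2)+o(1)},
$$
which tends to zero. \done

\smallskip

If $b>1$ and $x$ is bounded, then $\limsup(1-\theta b+\kappa x^2)<0$ for $\theta$
close to $1$. The same bound therefore gives the impossibility for
$\beta>1-\gamma$ noted in \cite{IPT}.

\section{Proof of the upper bounds}

One lemma controls both errors of the rule (\ref{rule}).

\begin{lemma}\label{lem}
Let the pairs $(V_k,W_k)$, $k=1,\dots,d$, be independent, and let $\lambda>0$.
\begin{itemize}
\item[\rm(i)] If the votes are i.i.d.\ with mean $0$ and variance $1$, and are
independent of the scores, then
$P(\Delta>\lambda)\le2(1+\log_2d)/\lambda^2$.
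\item[\rm(ii)] Let $t\in\R$, $A_k=\{V_k>t\}$, $\mu=\sum_kE(W_k\ind_{A_k})$ and
$\nu=\sum_kP(A_k)$. If $\mu>0$ and $E(W_k^2\mid V_k)\le w$ for all $k$, then
$P(\Delta\le\lambda)\le4(w+\lambda^2)\nu/\mu^2$.
\end{itemize}
\end{lemma}
{\bf Proof.} (i) Given the scores, $M_j$ is a centred random walk. By
Kolmogorov's maximal inequality, the probability that $M_j>\lambda2^{l/2}$ for
some $j\in[2^l,2^{l+1})$, $j\le d$, is at most $2/\lambda^2$. Sum over
$0\le l\le\log_2d$.

(ii) Let $N=\sum_k\ind_{A_k}$ and $T=\sum_kW_k\ind_{A_k}$. If $T>\mu/2$ and
$N\le\mu^2/(4\lambda^2)$, then $N\ge1$ and $M_N=T>\lambda\sqrt N$, so
$\Delta>\lambda$. We have $ET=\mu$, $\Var T\le w\nu$ and $EN=\nu$. By the
Chebyshev and Markov inequalities, the two conditions fail with probabilities at
most $4w\nu/\mu^2$ and $4\lambda^2\nu/\mu^2$. \done

\subsection{Proof of Theorem \ref{up}}\label{pup}

By scale invariance we may take $\sigma=1$. Under $H_0$, for every $u$, the signs
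of the $Z^k$ are fair coin tosses independent of all the $S_k$ and $|Z^k|$.
Lemma \ref{lem}(i) with $\lambda=\log d$ gives the first assertion.

Now consider $H_1$ and $u\in U_{\beta,a}$. None of the $o(1)$ terms below depends
on $u$. Fix $y$ with $\phi<y<\min(\tau,\liminf x)$, and let $d$ be so large that
$x\ge y$. We apply Lemma \ref{lem}(ii) with
$$
t=\tau\sqrt{(m+1)\log n}.
$$
Denote $P(A_k)$ by $q_0$ if $u_k=0$ and by $q_1$ if $u_k=a$, and let $\Phi$ be
the standard normal distribution function. Since $V_k=\max(S_k+Z^k,S_k-Z^k)$, we
have $q_0\le2\Phi(-\tau\sqrt{\log n})$ and
$q_1\ge\Phi(-(\tau-y)\sqrt{\log n})$. Hence
\begin{equation}\label{tails}
q_0\le n^{-\tau^2/2+o(1)},\qquad q_1\ge n^{-(\tau-y)^2/2+o(1)}.
\end{equation}

We next bound $\mu$. Coordinates with $u_k=0$ contribute zero, by symmetry. If
$u_k=a$, then $E(W_k\mid S_k,|Z^k|)=\tanh(a|Z^k|)$. Both $\tanh(ar)$ and
$G(r)=P(S_k>t-r)$ increase with $r$, so 3$^\circ$ yields
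\begin{equation}\label{assoc}
E(W_k\ind_{A_k})=E\big[\tanh(a|Z^k|)\,G(|Z^k|)\big]
\ge EW_k\cdot P(A_k)=(2\Phi(a)-1)\,q_1.
\end{equation}
Put $\delta=\min(a,1)$. By concavity,
$2\Phi(a)-1\ge(2\Phi(1)-1)\delta\ge\delta/2$. Thus $\mu\ge\delta Kq_1/2$.

It remains to compare exponents. Let
$\e=\frac12[(\tau-\phi)^2-(\tau-y)^2]>0$ and $\rho=Kq_1/d$. By (\ref{tails}) and
the second identity in (\ref{id}),
$$
\rho\ge cn^{-b}q_1\ge n^{-1/2-\tau^2/4+\e+o(1)}.
$$
From $x\ge y$ and $m\le d^{\gamma+o(1)}$ we get $d\delta^2\ge n^{1+o(1)}$. Since
$\nu\le d(q_0+\rho)$ and $\tau^2\le2$,
\begin{equation}\label{snr}
\begin{split}
\frac{\nu}{(\delta Kq_1)^2}
&\le\frac1{d\delta^2}\Big(\frac{q_0}{\rho^2}+\frac1\rho\Big)\\
&\le n^{-2\e+o(1)}+n^{\tau^2/4-1/2-\e+o(1)}\le n^{-\e+o(1)}.
\end{split}
\end{equation}
Lemma \ref{lem}(ii) with $w=1$ now bounds the error under $H_1$ by
$16(1+\log^2d)\,n^{-\e+o(1)}$, which tends to zero. \done

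\subsection{Proof of Theorem \ref{cramer}}\label{pcramer}

Dividing the data by $\sigma$, we may take $\sigma=1$, with $\Delta$ now compared
with $\lambda=(\log d)/\sigma$. The votes are independent of the scores, so Lemma
\ref{lem}(i) again handles $H_0$.

Under $H_1$, keep the notation of Section \ref{pup}. Since $m\to\infty$,
$$
t=(\tau+o(1))\sqrt{m\log n},\qquad t-ma\le(\tau-y+o(1))\sqrt{m\log n}.
$$
As $\log n=o(m)$, relation (\ref{md}) gives (\ref{tails}), and hence
(\ref{snr}). By independence, $\mu=aKq_1$ and we can take $w=1+a^2$. Lemma
\ref{lem}(ii) bounds the error under $H_1$ by
$$
\frac{4(1+a^2+\lambda^2)\,\nu}{(aKq_1)^2}
\le\frac{4(2+\lambda^2)\,\nu}{(\delta Kq_1)^2}\le n^{-\e+o(1)},
$$
uniformly in $u\in U_{\beta,a}$. \done

\begin{thebibliography}{99}

\bibitem{AW} Arias-Castro, E. and Wang, M. (2017) Distribution-free tests for
sparse heterogeneous mixtures. {\it TEST} {\bf 26}, 71--94. arXiv:1308.0346.

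\bibitem{BC} Barber, R. F. and Cand\`es, E. J. (2015) Controlling the false
discovery rate via knockoffs. {\it Ann. Statist.} {\bf 43}, 2055--2085.

\bibitem{CW} Cai, T. T. and Wu, Y. (2014) Optimal detection of sparse mixtures
against a given null distribution. {\it IEEE Trans. Inform. Theory} {\bf 60},
2217--2232. arXiv:1211.2265.

\bibitem{DJ04} Donoho, D. and Jin, J. (2004) Higher criticism for detecting
sparse heterogeneous mixtures. {\it Ann. Statist.} {\bf 32}, 962--994.

\bibitem{DJ09} Donoho, D. and Jin, J. (2009) Feature selection by higher
criticism thresholding achieves the optimal phase diagram. {\it Phil. Trans. R.
Soc.} A {\bf 367}, 4449--4470. arXiv:0812.2263.

\bibitem{DRBW} Duan, B., Ramdas, A., Balakrishnan, S. and Wasserman, L. (2020)
Interactive martingale tests for the global null. {\it Electron. J. Statist.}
{\bf 14}, 4489--4551. arXiv:1909.07339.

\bibitem{DS} D\"umbgen, L. and Spokoiny, V. G. (2001) Multiscale testing of
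qualitative hypotheses. {\it Ann. Statist.} {\bf 29}, 124--152.

\bibitem{FJY} Fan, Y., Jin, J. and Yao, Z. (2013) Optimal classification in
sparse Gaussian graphic model. {\it Ann. Statist.} {\bf 41}, 2537--2571.

\bibitem{I} Ingster, Yu. I. (1997) Some problems of hypothesis testing leading
to infinitely divisible distributions. {\it Math. Methods Statist.} {\bf 6},
47--69.

\bibitem{IPT} Ingster, Yu. I., Pouet, C. and Tsybakov, A. B. (2009) Sparse
classification boundaries. arXiv:0903.4807.

\bibitem{J} Jin, J. (2009) Impossibility of successful classification when
useful features are rare and weak. {\it Proc. Nat. Acad. Sci.} {\bf 106},
8859--8864.

\bibitem{MK} Moryoussef, G. and Kipnis, A. (2026) Multiclass classification with
rare useful features: fundamental limits and the optimality of diversity pursuit
higher criticism thresholding. arXiv:2611.02255.

\bibitem{Pe} Petrov, V. V. (1995) {\it Limit Theorems of Probability Theory}.
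Oxford University Press, Oxford.

\end{thebibliography}
\end{document}
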